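\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\na}{\nabla}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{assu}{Assumption}
\theoremstyle{definition}
\newtheorem{exemple}{Example}
\newtheorem{rem}{Remark}

\title{Borel summation of the high-frequency expansion for Markov-modulated ODEs}
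\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study ODEs driven by an ergodic Markov process run at speed $\eps^{-1}$. Monmarch\'e and Strickler showed that, if the averaged flow is globally attracted to a stable equilibrium, the invariant measure has an asymptotic expansion in $\eps$. We extend this expansion to limit cycles and to state-dependent jump rates, and give a formula for every coefficient. For Gevrey-$\alpha$ data we bound the $n$-th remainder by $C^{n+1}n!^{2\alpha-1}\eps^{n+1}$, with an exponent that is optimal for each $\alpha\geq1$. For analytic data and a reversible environment, we prove that the invariant measure is equal to the Borel sum of its expansion. On a finite state space this characterizes reversibility: every non-reversible chain drives an affine system with an analytic observable whose mean is positive and whose expansion is identically zero. In particular, the top Lyapunov exponent of a cooperative linear system in a reversible environment is the Borel sum of its expansion, which can diverge already for two $2\times2$ matrices.
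\end{abstract}

\section{Introduction}

On a compact $d$-dimensional manifold $\cM$, possibly with boundary, consider the Markov-modulated ODE
\begin{equation}\label{eq:ode}
x'(t)=F_{\sigma(t/\eps)}(x(t)),
\end{equation}
where $\sigma$ is a Markov process on a space $\cS$ with invariant law $\pi$. For small $\eps$, the trajectories follow the flow $\varphi_t$ of the averaged field $\bar F=\int F_s\,\pi(\dd s)$. Suppose that this flow converges exponentially fast to a point $\bar x$. Monmarch\'e and Strickler \cite[Theorem 1]{MS} proved that, for smooth $f$, every invariant probability measure $\mu_\eps$ of $(x(t),\sigma(t/\eps))$ then satisfies
\begin{equation}\label{eq:exp}
\Big|\mu_\eps f-\sum_{k=0}^nc_k\eps^k\Big|\leq M_n\eps^{n+1},\qquad n\in\N,
\end{equation}
with $c_0=\int f(\bar x,s)\pi(\dd s)$, and they computed $c_1$. Their proof, modelled on that of Talay and Tubaro \cite{TT}, does not control the growth of $M_n$. It leaves open how accurate the expansion is at a given $\eps$, and whether the coefficients determine $\mu_\eps f$.

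We answer both questions, in a setting which also allows a limit cycle in place of $\bar x$ and jump rates depending on $x$.
\begin{itemize}
\item For data in the Gevrey class of order $\alpha\geq1$, one can take $M_n=C^{n+1}n!^{2\alpha-1}$ (Theorem~\ref{thm:gevrey}). The exponent $2\alpha-1$ is optimal.
\item For analytic data and reversible $\sigma$, the estimate \eqref{eq:exp} is complemented by an identity. For all small $\eps$,
\[
\mu_\eps f=c_0+\int_0^\infty e^{-t/\eps}\,\widehat c(t)\,\dd t,\qquad \widehat c(t)=\sum_{n\geq0}c_{n+1}\frac{t^n}{n!},
\]
where $\widehat c$ is continued analytically along $\R_+$ (Theorem~\ref{thm:borel}).
\item For every non-reversible chain on a finite set, there are analytic data for which all the $c_n$ vanish and yet $\mu_\eps f>0$ for all $\eps>0$ (Theorem~\ref{thm:flat}).
\end{itemize}
For finite chains, reversibility is therefore the exact condition under which the expansion always determines the measure. We do not prove its necessity on general state spaces.

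The expansion was introduced in \cite{MS} mainly to study Lyapunov exponents, and its first term is applied to population growth in \cite{MSS}. Convergence of $\mu_\eps$ without a rate is found in \cite{BS} and, for limit cycles of switching diffusions, in \cite{DHNY}. On a finite time horizon, expansions to all orders are given in \cite{PTW}, with state-dependent rates, and in \cite{Cotton} for pricing models. Borel summability has been studied for the related gradient expansion of an explicit linear kinetic model \cite{Koosh}. We know of no earlier factorial bound or summability result for \eqref{eq:exp}.

Our proofs borrow several classical ideas. Theorem~\ref{thm:gevrey} starts from a perturbed test function as in \cite{PSV}. Theorem~\ref{thm:borel} combines an energy estimate, of the kind used for singular limits of symmetric hyperbolic systems \cite{KM}, with Nelson's analytic vectors in the form adapted to dissipative operators \cite{Nelson,LP,Hasegawa}. Theorem~\ref{thm:flat} uses the residues of the reciprocal of an entire function, as in Leont'ev's non-trivial expansions of zero \cite{Leontev}.

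Section~\ref{sec:main} contains the three theorems and their proofs. Applications and the examples showing optimality are in Section~\ref{sec:appli}. The auxiliary results are proved in Section~\ref{sec:annex}.

\bigskip

We now fix the framework. The set $\cM$ is the compact closure of a connected open subset, with Lipschitz (possibly empty) boundary, of a $d$-dimensional real-analytic submanifold $\mathcal X$ of a Euclidean space. This covers compact smooth manifolds with boundary or corners, such as the simplex.

Let $\cA$ be the space of measurable $g:\cM\times\cS\to\R$ that are smooth in $x$ up to the boundary and satisfy
\[
|g|_k:=\sup_{\cM\times\cS}|D^kg|<\infty\quad\text{for all }k\in\N.
\]
Here $D^kg$ is the tensor of $k$-th derivatives in $x$, computed in a finite atlas, and $|\cdot|$ is its Euclidean norm. We put $\|g\|_{C^k}=\sum_{j\leq k}|g|_j$. For $\alpha\geq1$, we write $g\in\cG^\alpha$ if $|g|_k\leq C^{k+1}k!^\alpha$ for some $C$ and all $k$. \emph{Analytic} means $\cG^1$.

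\begin{assu}\label{assu:set}
The fields $F_s$ are defined near $\cM$, measurable in $s$ and smooth in $x$, each derivative being bounded uniformly in $s$. The flow of each $F_s$ maps $\cM$ into itself for positive times. Moreover, one of the following holds.
\begin{enumerate}
\item[(A)] The process $\sigma$ is c\`adl\`ag on a Polish space $\cS$. Its semigroup $\cQ_t=e^{tQ}$ satisfies $\|\cQ_tg-\pi g\|_\infty\leq Ce^{-\gamma t}\|g\|_\infty$ for some $C,\gamma>0$ and all bounded measurable $g$.
\item[(B)] The set $\cS$ is finite and, at position $x$, the environment jumps from $s$ to $s'$ at rate $\eps^{-1}Q_x(s,s')$. The matrix $Q_x$ has zero row sums and is smooth near $\cM$, and it is an irreducible rate matrix, with invariant law $\pi_x$, for $x\in\cM$.
\end{enumerate}
\end{assu}

Case (A) is the setting of \cite{MS}, and there we put $Q_x=Q$ and $\pi_x=\pi$. In both cases, the operators
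\[
Lg=F_s(x)\cdot\na_xg,\qquad \pi g(x)=\int g(x,s)\pi_x(\dd s),\qquad Kg=\int_0^\infty e^{tQ_x}(g-\pi g)\,\dd t
\]
act on $\cA$, and $-K$ is the pseudo-inverse $Q^{-1}$ of \cite{MS}. In case (A), $\pi$ and $K$ are bounded kernels which commute with $D$. In case (B) they are matrices whose entries are rational functions of those of $Q_x$, regular near $\cM$. We set $\bar F=\pi F$. The Bony--Brezis criterion for the invariance of a closed set is a convex condition on the field, so $\varphi_t$ and \eqref{eq:ode} also preserve $\cM$.

The system is \emph{of class $\cG^\alpha$} if $F$ and, in case (B), $x\mapsto Q_x$ satisfy $\cG^\alpha$ bounds near $\cM$. It is \emph{reversible} if $Q_x$ is self-adjoint in $L^2(\pi_x)$ for every $x\in\cM$. This is a condition on the environment only.

\begin{exemple}
Two-state chains and birth--death chains are reversible, whether or not their rates depend on $x$. So is the resampling process $Qg=\pi g-g$. The cyclic chain on three or more states, used for splitting schemes in \cite[Section 3.2]{MS}, is not.
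\end{exemple}

\section{The high-frequency expansion and its sum}\label{sec:main}

\subsection{Coefficients and remainder}

Throughout, $\mu_\eps$ is any invariant probability measure of the process, whose generator is $L+\eps^{-1}Q$. The two lemmas and the proposition below are proved in the Annex.

\begin{lem}\label{lem:stat}
Under Assumption~\ref{assu:set}, for $h\in\mathcal C^\infty(\cM)$ and $g\in\cA$,
\[
\mu_\eps(Lh)=0,\qquad \mu_\eps(g-\pi g)=\eps\,\mu_\eps(LKg).
\]
\end{lem}

\begin{assu}\label{assu:attr}
There is a set $\Gamma\subset\cM$ such that $\dist(\varphi_t(x),\Gamma)\to0$ for all $x\in\cM$. It is either an equilibrium at which the eigenvalues of $D\bar F$ have negative real parts, or a periodic orbit whose $d-1$ non-trivial Floquet multipliers have modulus less than $1$.
\end{assu}

Assumption 2 of \cite{MS} implies the first alternative. Let $m$ be the $\varphi$-invariant probability measure on $\Gamma$, and let $\mu_0f=m(\pi f)$.

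\begin{lem}\label{lem:coord}
Under Assumptions~\ref{assu:set} and \ref{assu:attr}, a neighbourhood of $\cM$ is diffeomorphic to an open subset of a flat Riemannian manifold in such a way that, in Euclidean charts, for some $a>0$ and $b,C\geq0$,
\begin{align}
\xi\cdot D\bar F(x)\xi&\leq-a|\xi|^2+b\,(\xi\cdot\bar F(x))^2,\label{eq:contr}\\
\xi\cdot D\bar F(x)\xi&\leq C\dist(x,\Gamma)|\xi|^2\label{eq:contr2}
\end{align}
for all $x\in\cM$ and $\xi\in\R^d$. The diffeomorphism is of class $\cG^\alpha$ if the system is.
\end{lem}

From now on, derivatives and integrals are computed in these charts. Their transition maps are isometries, so $|D^kg|$ does not depend on the chart. The norms $\|\cdot\|_{C^k}$ are replaced by equivalent ones and, for a system of class $\cG^\alpha$, the space $\cG^\alpha$ is unchanged.

\begin{prop}\label{prop:poisson}
Under Assumptions~\ref{assu:set} and \ref{assu:attr}, for $g\in\mathcal C^\infty(\cM)$ there is a unique $h=Hg\in\mathcal C^\infty(\cM)$ with $\bar F\cdot\na h=g-m(g)$ and $m(h)=0$. For $k\geq1$,
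\begin{multline}\label{eq:poisson}
ak|h|_k\leq|g|_k+\sum_{j=2}^k\binom kj|\bar F|_j|h|_{k+1-j}\\
+kb|\bar F|_0\Big(2|g|_{k-1}+\sum_{j=1}^{k-1}\binom{k-1}j|\bar F|_j|h|_{k-j}\Big).
\end{multline}
In particular, $\|Hg\|_{C^k}\leq C_k\|g\|_{C^k}$ for $k\geq1$.
\end{prop}

Define two operators on $\cA$ by
\[
Vf=K(f-LH\pi f),\qquad T=LV.
\]

\begin{thm}\label{thm:gevrey}
Under Assumptions~\ref{assu:set} and \ref{assu:attr}, the estimate \eqref{eq:exp} holds for all $f\in\cA$, $\eps>0$ and $n\in\N$, with
\[
c_k=\mu_0(T^kf),\qquad M_n=|T^{n+1}f|_0\leq C_n\|f\|_{C^{2n+2}}.
\]
If the system and $f$ are of class $\cG^\alpha$, there is $C$ such that, for all $n,k\in\N$,
\begin{equation}\label{eq:gevrey}
|T^nf|_k\leq C^{n+k+1}k!^\alpha\,n!^{2\alpha-1},\qquad M_n\leq C^{n+1}n!^{2\alpha-1}.
\end{equation}
\end{thm}

\begin{rem}
When $\Gamma=\{\bar x\}$, the formula for $c_1$ is the one in \cite{MS}. By \eqref{eq:gevrey}, stopping at $n=\lfloor(eC\eps)^{-1/(2\alpha-1)}\rfloor$ leaves an error $O(\exp(-c\,\eps^{-1/(2\alpha-1)}))$ with $c>0$. For analytic data this is $O(e^{-c/\eps})$, with or without reversibility.
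\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:gevrey}]
The first step gives an exact formula for the remainder. The other two estimate the powers of $T$. This operator uses two derivatives, but the contraction \eqref{eq:contr} compensates for the growth caused by one of them.

\textbf{Step 1.} Let $g=f-LH\pi f$. Then $\pi g=\pi f-\bar F\cdot\na H\pi f=\mu_0f$, and Lemma~\ref{lem:stat} gives
\begin{equation}\label{eq:basic}
\mu_\eps f=\mu_\eps g=\mu_0f+\eps\,\mu_\eps(Tf).
\end{equation}
By iteration, $\mu_\eps f=\sum_{k\leq n}c_k\eps^k+\eps^{n+1}\mu_\eps(T^{n+1}f)$. Proposition~\ref{prop:poisson} shows that $\|Tf\|_{C^k}\leq C_k\|f\|_{C^{k+2}}$, which proves the first assertion.

\textbf{Step 2.} Choose $C_0,R_0$ such that $C_0R_0^jj!^\alpha$ bounds the $j$-th derivatives of $f$, $F$, $\bar F$ and, in case (B), of the entries of $\pi$ and $K$. For $R\geq2R_0$ and $p,k\in\N$, set
\[
w_p(k)=(k+p)!^{\alpha-1/2}\,k!^{1/2}R^k.
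\]
Since $(k+p)!/(k+p-j)!\geq k!/(k-j)!$ and $\alpha\geq1$,
\begin{equation}\label{eq:w}
\binom kj\,j!^\alpha\,w_p(k-j)\leq R^{-j}w_p(k),\qquad0\leq j\leq k.
\end{equation}
Let $A=4/a$. We claim that, if $R$ is large enough, then for all $p$ and all $g\in\mathcal C^\infty(\cM)$,
\begin{equation}\label{eq:gain}
|g|_k\leq w_p(k)\ \ \forall k\geq0\quad\Longrightarrow\quad|Hg|_k\leq A\,\frac{w_p(k)}k\ \ \forall k\geq1.
\end{equation}
Suppose that the conclusion holds at the orders $1,\dots,k-1$, and insert it in \eqref{eq:poisson}. Using \eqref{eq:w} and the identities
\[
\frac1{k+1-j}\binom kj=\frac1j\binom k{j-1},\qquad\frac k{k-j}\binom{k-1}j=\binom kj,
\]
we obtain
\[
\frac{ak|Hg|_k}{w_p(k)}\leq1+AC_0\sum_{j\geq2}j^{\alpha-1}R_0^jR^{1-j}+bC_0\Big(\frac2R+AC_0\sum_{j\geq1}R_0^jR^{-j}\Big).
\]
The right side does not depend on $k$ or $p$ and tends to $1$ as $R\to\infty$. We fix $R$ so that it is at most $4$, and \eqref{eq:gain} follows by induction.

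\textbf{Step 3.} For $\theta\in\{0,\frac12\}$ and scalar or vector-valued $g$, let
\[
\|g\|_{p,\theta}=\sup_{k\geq0}\frac{(k+1)^\theta|g|_k}{w_p(k)}.
\]
We use the Leibniz rule, \eqref{eq:w} and the inequality $k+1\leq(j+1)(k-j+1)$. They show that multiplication by any of the functions listed in Step~2 has norm at most $C_0\sum_j(j+1)2^{-j}$ for $\|\cdot\|_{p,\theta}$. Hence $\pi$, $K$ and the scalar product with $F$ are bounded for these norms, uniformly in $p$.

Next, $w_p(k+1)=R\sqrt{k+1}\,w_{p+1}(k)$ and $w_{p+1}(k)\geq\sqrt{k+1}\,w_p(k)$. Together with \eqref{eq:gain}, this gives
\[
\|g\|_{p+1,\frac12}\leq\|g\|_{p,0},\qquad\|DH\pi g\|_{p+1,\frac12}\leq AR\|\pi g\|_{p,0},\qquad\|Dg\|_{p+2,0}\leq R\|g\|_{p+1,\frac12}.
\]
The first two bounds yield $\|Vg\|_{p+1,\frac12}\leq C\|g\|_{p,0}$. The third then yields $\|Tg\|_{p+2,0}\leq C_1\|g\|_{p,0}$, with $C_1$ independent of $p$. As $\|f\|_{0,0}\leq C_0$,
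\[
|T^nf|_k\leq C_0C_1^n(k+2n)!^{\alpha-1/2}k!^{1/2}R^k.
\]
Finally, $(k+2n)!\leq3^{k+2n}k!\,n!^2$ and $(n+1)!\leq2^nn!$, which gives \eqref{eq:gevrey}.
\end{proof}

\subsection{Reversible environments}

Let $\mathcal V=K\cA$ and $\Theta=VL$, which maps $\mathcal V$ into itself. Since $c_{n+1}=\mu_0(L\Theta^nVf)$, the Borel transform $\widehat c(t)$ is formally $\mu_0(Le^{t\Theta}Vf)$. The next estimate, proved in the Annex, makes it possible to define $e^{t\Theta}Vf$ for all $t\geq0$. It is the only place where reversibility is used.

\begin{prop}\label{prop:energy}
Under Assumptions~\ref{assu:set} and \ref{assu:attr}, suppose that the system is reversible. There are a symmetric non-negative bilinear form $(\cdot,\cdot)_*$ on $\mathcal V$, with seminorm $\|\cdot\|_*$, an integer $k$ and constants $C,\omega>0$ such that, for $g\in\cA$ and $v\in\mathcal V$,
\begin{enumerate}
\item[(i)] $\|Kg\|_*\leq C\|g\|_{C^k}$;
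\item[(ii)] $|\mu_\eps(Lv)|\leq C\|v\|_*$ for all $\eps\geq0$;
\item[(iii)] $(\Theta v,v)_*\leq\omega\|v\|_*^2$.
\end{enumerate}
\end{prop}

\begin{thm}\label{thm:borel}
Under Assumptions~\ref{assu:set} and \ref{assu:attr}, suppose that the system is analytic and reversible. There is $\omega>0$, depending only on the system, with the following property. For every analytic $f$, the series $\widehat c(t)=\sum_{n\geq0}c_{n+1}t^n/n!$ converges near $0$. It extends holomorphically to $\{t\in\CC:\dist(t,\R_+)<r\}$ for some $r>0$, where it satisfies $|\widehat c(t)|\leq Ce^{\omega|t|}$, and
\begin{equation}\label{eq:borel}
\mu_\eps f=c_0+\int_0^\infty e^{-t/\eps}\,\widehat c(t)\,\dd t\qquad\text{for all }0<\eps<1/\omega.
\end{equation}
In particular, for these $\eps$ there is at most one invariant probability measure.
\end{thm}

\begin{proof}
We extend $\Theta$ to a Hilbert space, solve $v'=\Theta v$ there, and evaluate \eqref{eq:basic} along the solution.

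\textbf{Step 1.} Let $\mathcal H$ be the completion of $\mathcal V$ modulo the kernel of $\|\cdot\|_*$. Suppose that $w_j\in\mathcal V$, with $w_j\to0$ and $\Theta w_j\to z$ in $\mathcal H$. For $v\in\mathcal V$ and $t\in\R$, apply (iii) to $v+tw_j$ and let $j\to\infty$. This gives $(\Theta v+tz,v)_*\leq\omega\|v\|_*^2$. As $t$ and $v$ are arbitrary, $z=0$.

Thus $\Theta$ is well defined on the quotient and closable. We denote its closure by $\Theta$ again; it still satisfies (iii). By (ii), the linear forms $\ell_\eps(v)=\mu_\eps(Lv)$ extend continuously to $\mathcal H$. Applying \eqref{eq:basic} to $Lv$ and taking limits, we get
\begin{equation}\label{eq:ell}
\ell_\eps(v)=\ell_0(v)+\eps\,\ell_\eps(\Theta v)\qquad\text{for all }v\in\operatorname{Dom}\Theta.
\end{equation}

\textbf{Step 2.} Let $v_0=Vf$, so that $\Theta^nv_0=VT^nf$. By (i) and Proposition~\ref{prop:poisson}, $\|\Theta^nv_0\|_*\leq C\|T^nf\|_{C^{k+1}}$. By \eqref{eq:gevrey} with $\alpha=1$, there is therefore $r>0$ such that $\mathcal N(v_0)<\infty$, where
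\[
\mathcal N(w)=\sup_{n\geq0}\frac{(2r)^n}{n!}\|\Theta^nw\|_*,\qquad w\in\bigcap_n\operatorname{Dom}\Theta^n.
\]
If $\mathcal N(w)<\infty$, the series $w(t)=\sum_jt^j\Theta^jw/j!$ and all its derivatives converge for $|t|<2r$. Since $\Theta$ is closed, $w(t)\in\operatorname{Dom}\Theta^n$ and $\Theta^nw(t)=w^{(n)}(t)$ for all $n$. By (iii),
\[
\frac{\dd}{\dd t}\|\Theta^nw(t)\|_*^2\leq2\omega\|\Theta^nw(t)\|_*^2 .
\]
Hence $\mathcal N(w(t))\leq e^{\omega t}\mathcal N(w)$ for $0\leq t\leq r$, and the construction can be restarted from $w(r)$ with the same $r$. Repeating it from $v_0$ produces a smooth map $v:\R_+\to\mathcal H$ with
\begin{equation}\label{eq:vt}
v(0)=v_0,\qquad v^{(n)}(t)=\Theta^nv(t),\qquad\|v^{(n)}(t)\|_*\leq\mathcal N(v_0)\,e^{\omega t}\frac{n!}{(2r)^n}.
\end{equation}

\textbf{Step 3.} The $n$-th derivative of $\ell_0(v(t))$ at $0$ is $\mu_0(LVT^nf)=c_{n+1}$. By \eqref{eq:vt}, this function is analytic. Its Taylor series at any $t\geq0$ converges on the disc of radius $r$ and is bounded there by $Ce^{\omega t}$. This is the announced extension of $\widehat c$.

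Let $y(t)=\ell_\eps(v(t))$. By \eqref{eq:ell}, $y=\widehat c+\eps y'$, that is, $(\eps e^{-t/\eps}y)'=-e^{-t/\eps}\widehat c$. Since $y(t)=O(e^{\omega t})$ and $\eps<1/\omega$, integration over $\R_+$ gives $\eps y(0)=\int_0^\infty e^{-t/\eps}\widehat c(t)\dd t$. By \eqref{eq:basic}, $\eps y(0)=\mu_\eps f-c_0$, which proves \eqref{eq:borel}.

The right side of \eqref{eq:borel} does not depend on the choice of $\mu_\eps$. Products of a polynomial in the ambient coordinates of $\mathcal X$ and a bounded measurable function of $s$ are analytic and separate measures. This gives uniqueness.
\end{proof}

\begin{rem}\label{rem:factorial}
Nevanlinna's classical change of variable \cite{Nevanlinna} (see also \cite{Sokal}) turns \eqref{eq:borel} into a convergent expansion. Let $\kappa=r/2$. The map $z\mapsto-\kappa\log(1-z)$ sends the unit disc into the domain of $\widehat c$, and
\[
\widehat c\big(-\kappa\log(1-z)\big)=\sum_{n\geq0}\tilde c_nz^n=O\big((1-|z|)^{-\kappa\omega}\big).
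\]
Each $\tilde c_n$ is a linear combination of $c_1,\dots,c_{n+1}$, and $\tilde c_n=O(n^{\kappa\omega})$ by Cauchy's inequality. Integrating term by term gives, for $1/\eps>\omega+1/\kappa$, the absolutely convergent series
\[
\mu_\eps f=c_0+\sum_{n\geq0}\frac{n!\,\tilde c_n\,\eps^{n+1}}{(\kappa+\eps)(\kappa+2\eps)\cdots(\kappa+n\eps)}.
\]
\end{rem}

\subsection{Non-reversible environments}

By \eqref{eq:borel}, in the reversible case $\mu_\eps f$ is a holomorphic function of $\lambda=1/\eps$ on a right half-plane. Without reversibility, it can have poles with arbitrarily large real part. They are provided by the next lemma, whose proof is in the Annex.

\begin{lem}\label{lem:poles}
Let $Q$ be an irreducible non-reversible rate matrix on a finite set $\cS$. There exist $q_0\in\CC\setminus\R$ with $\re q_0<0$, a constant $C_*$, a non-zero function $\eta:\cS\to\R_+$ and a function $\chi:\cS\to\{0,1\}$ with the following property. For $q\in\{q_0,\bar q_0\}$ and $n\geq1$, there is $g_{q,n}:\CC\times\cS\to\CC$, polynomial in $z$, such that $|g_{q,n}(z,s)|\leq C_*^n(1+|z|)^n$ and
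\[
\mu(g_{q,n})=\frac{\kappa}{\lambda-n\kappa/q}
\]
whenever $\lambda>0$, $\re\kappa>0$, and $\mu$ is a compactly supported invariant probability measure of \eqref{eq:ode} with $\eps=1/\lambda$ and $F_s(z)=\kappa\,\eta(s)(\chi(s)-z)$.
\end{lem}

\begin{thm}\label{thm:flat}
Let $Q$ be an irreducible non-reversible rate matrix on a finite set. There are a polydisc $\cM$, affine fields $F_s$ satisfying Assumptions~\ref{assu:set} and \ref{assu:attr} with $\Gamma$ a point, an analytic function $f$ and numbers $\theta_1,\dots,\theta_J\in(0,\frac12)$ such that
\[
\mu_\eps f=\prod_{j=1}^J\big|\cosh(e^{i\theta_j}/\eps)\big|^{-2}\qquad\text{for all }\eps>0.
\]
Thus $\mu_\eps f>0$ for all $\eps>0$, while $c_n=0$ for all $n\geq0$.
\end{thm}

Since $f$ and the zero function have the same coefficients, no summation method can recover $\mu_\eps f$ from them. With Theorem~\ref{thm:borel}, we conclude that \emph{a finite irreducible chain is reversible if and only if, for all analytic data satisfying our assumptions, the sequence $(c_n)$ determines $\mu_\eps f$ for small $\eps$.}

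\begin{proof}
We decompose the product into simple fractions and realize each of them by Lemma~\ref{lem:poles}.

\textbf{Step 1.} Let $\zeta=1.57\ldots$ be the first positive zero of the cosine. For $p=\pm i$, one of $pq_0$ and $p\bar q_0$ has positive real part. By continuity there are $\delta\in(0,\frac12)$ and $\rho\geq1$ such that, for each $p=\pm i\zeta e^{i\theta}$ with $|\theta|\leq\delta$, we can choose $q_p\in\{q_0,\bar q_0\}$ for which
\begin{equation}\label{eq:kappa}
\kappa_p:=p\,q_p\quad\text{satisfies}\quad\rho\re\kappa_p\geq|\kappa_p|.
\end{equation}
The constants $\delta$, $\rho$ and $C_*$ depend only on $Q$. Choose an integer $J$ with
\begin{equation}\label{eq:J}
e^{J\delta/2}>C_*(1+2\rho),
\end{equation}
and distinct $\theta_1,\dots,\theta_J\in[\delta/2,\delta]$. Let $P$ be the set of the $4J$ numbers $\pm i\zeta e^{\pm i\theta_j}$, and
\[
\Phi(\lambda)=\prod_{j=1}^J\frac1{\cosh(e^{i\theta_j}\lambda)\cosh(e^{-i\theta_j}\lambda)}.
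\]
The poles of $\Phi$ are the points $np$ with $p\in P$ and $n\geq1$ odd. They are simple and uniformly separated.

At distance at least $r$ from the zeros of $\cosh$, one has $|\cosh w|\geq c_re^{|\re w|}$ with $c_r>0$. Moreover,
\[
|\re(e^{i\theta_j}\lambda)|+|\re(e^{-i\theta_j}\lambda)|=2\max\big(|\re\lambda|\cos\theta_j,|\im\lambda|\sin\theta_j\big)\geq\delta|\lambda|/2.
\]
So $|\Phi(\lambda)|\leq C_{J,r}e^{-J\delta|\lambda|/2}$ at distance at least $r$ from the poles. Integrating on small circles of fixed radius, we see that the residue $a_{p,n}$ at $np$ is $O(e^{-J\delta n/2})$. Cauchy's formula on the circles $|\lambda|=2l\zeta$, with $l\in\N$ tending to infinity, then gives
\begin{equation}\label{eq:ML}
\Phi(\lambda)=\sum_{p\in P}\ \sum_{n\text{ odd}}\frac{a_{p,n}}{\lambda-np}.
\end{equation}

\textbf{Step 2.} On $\cM=\{z\in\CC^P:|z_p|\leq\rho\text{ for all }p\}$, let
\[
F_s(z)=\big(\kappa_p\,\eta(s)(\chi(s)-z_p)\big)_{p\in P}.
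\]
When $|z_p|=\rho$, \eqref{eq:kappa} gives $\re\big(\bar z_p\kappa_p(\chi(s)-z_p)\big)\leq\rho(|\kappa_p|-\rho\re\kappa_p)\leq0$, so $\cM$ is invariant. The averaged field is affine with linear part $-\pi(\eta)\diag(\kappa_p)$, so Assumption~\ref{assu:attr} holds. Set
\[
f(z,s)=\re\sum_{p\in P}\ \sum_{n\text{ odd}}\frac{a_{p,n}}{\kappa_p}\,g_{q_p,n}(z_p,s).
\]
By \eqref{eq:J}, the series converges uniformly on the polydisc of radius $2\rho$, so $f$ is analytic on $\cM$. The $(z_p,s)$-marginal of $\mu_\eps$ is invariant for the system of Lemma~\ref{lem:poles} with $\kappa=\kappa_p$. That lemma and \eqref{eq:ML} give $\mu_\eps f=\Phi(1/\eps)$. This is exponentially small as $\eps\to0$, so all the $c_n$ vanish.
\end{proof}

\section{Applications}\label{sec:appli}

\subsection{Top Lyapunov exponents}

Consider $z'(t)=A(\sigma(t/\eps))z(t)$ in the setting of \cite[Section 3.1]{MS}. That is, $\sigma$ is Feller and satisfies (A), the matrices $A(s)$ are bounded with non-negative off-diagonal entries, and $\bar A=\pi A$ is irreducible. The projection $\theta=z/(\mathbf 1\cdot z)$ on the simplex solves \eqref{eq:ode} with $F_s(\theta)=A(s)\theta-(\mathbf1\cdot A(s)\theta)\theta$. As recalled there from \cite{BLSS}, it has a unique invariant measure, and the top Lyapunov exponent is $\Lambda_\eps=\mu_\eps f$ with $f(\theta,s)=\mathbf1\cdot A(s)\theta$.

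\begin{prop}\label{prop:lyap}
The expansion of $\Lambda_\eps$ satisfies \eqref{eq:exp} with $M_n=C^{n+1}n!$. If $\sigma$ is reversible, for instance if it has two states, then for small $\eps$ the exponent $\Lambda_\eps$ equals the Borel sum \eqref{eq:borel} and the convergent series of Remark~\ref{rem:factorial}.
\end{prop}

\begin{proof}
The data are polynomial in $\theta$. By the Perron--Frobenius theorem, the averaged flow converges to the Perron vector of $\bar A$. The eigenvalues of its linearization there are the differences between the other eigenvalues of $\bar A$ and the Perron eigenvalue, and have negative real parts. So Theorems~\ref{thm:gevrey} and \ref{thm:borel} apply.
\end{proof}

The next example shows that the power series itself may diverge, at exactly the rate allowed by the proposition. Its invariant law is a continuous-time form of the one found by Letac and Seshadri for random continued fractions \cite{LS}; see also \cite{MTW}.

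\begin{prop}\label{prop:div}
Let $\sigma$ switch at rate $1$ between $A(0)=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and $A(1)=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$. The coefficients of $\Lambda_\eps$ satisfy
\[
\frac3{16}\leq\frac{(-4)^nc_n}{(n-1)!}\leq\frac34\qquad\text{for all }n\geq1.
\]
\end{prop}

\begin{proof}
In the variable $x=\log(z_1/z_2)$ the two fields are $e^{-x}$ and $-e^x$. Let $\psi(x)=\exp(-2\eps^{-1}\cosh x)$. The densities $e^x\psi$ and $e^{-x}\psi$ solve the stationary equation. The function $f$ equals $1/(1+e^x)$ and $e^x/(1+e^x)$ in the two states, so
\[
\Lambda_\eps=\frac{\int_\R\psi(x)\,\dd x}{\int_\R2\cosh(x)\psi(x)\,\dd x}=\frac{\mathsf K_0(2/\eps)}{2\,\mathsf K_1(2/\eps)},
\]
where $\mathsf K_0,\mathsf K_1$ are modified Bessel functions. They satisfy $\mathsf K_0'=-\mathsf K_1$ and $\mathsf K_1'(z)=-\mathsf K_0(z)-\mathsf K_1(z)/z$. Hence $Y=2\Lambda_\eps$, as a function of $t=-\eps/4$, solves
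\[
2t^2Y'=Y^2-2tY-1.
\]
This equation shows that $Y'$ also has an asymptotic expansion, so $Y\sim\sum y_nt^n$ can be differentiated term by term. We get $y_0=1$ and
\[
y_{n+1}=(n+1)y_n-\frac12\sum_{j=1}^ny_jy_{n+1-j}.
\]
Put $\beta_n=y_n/(n-1)!$. Then $\beta_1=1$, $\beta_2=3/2$ and, for $n\geq2$,
\[
\beta_{n+1}=\beta_n-\frac12\sum_{\substack{i,l\geq1\\i+l+1=n}}\beta_{i+1}\beta_{l+1}\frac{i!\,l!}{(i+l+1)!}.
\]
Now $\sum_{i,l\geq1}\frac{i!\,l!}{(i+l+1)!}=\int_0^1\sum_{i,l\geq1}u^i(1-u)^l\,\dd u=1$. By induction, $\frac32\geq\beta_n\geq\frac32-\frac98=\frac38$. Since $c_n=\frac12(-4)^{-n}y_n$, the result follows.
\end{proof}

\subsection{Relaxation driven by a telegraph process}

A linear example shows that the exponent in Theorem~\ref{thm:gevrey} is optimal in every Gevrey class. Note that any constant $M_n$ in \eqref{eq:exp} is at least $|c_{n+1}|$.

\begin{prop}
Let $\sigma$ switch at rate $1$ between $\pm1$, and let $F_s(x)=s-x$ on $[-1,1]$. For $\alpha\geq1$, the function $f(x)=\int_0^\infty e^{-t}\cos(t^\alpha x)\,\dd t$ belongs to $\cG^\alpha$, and its coefficients satisfy $(-1)^nc_n\geq4^{-n}n!^{2\alpha-1}$.
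\end{prop}

\begin{proof}
Let $I_k=\int_0^\infty t^{\alpha k}e^{-t}\dd t$. Then $|f|_k\leq I_k\leq C^{k+1}k!^\alpha$ by Stirling's formula, and $I_k\geq k!^\alpha$ by Jensen's inequality. Testing the stationary equation with $x^{2j}$ and $sx^{2j-1}$ gives
\[
(2j-1+2/\eps)\,\mu_\eps(x^{2j})=(2j-1)\,\mu_\eps(x^{2j-2}).
\]
In particular $\mu_\eps(x^{2n+2})=O(\eps^{n+1})$, and Taylor's formula for $f$ yields
\[
\mu_\eps f=\sum_{j=0}^n\frac{I_{2j}}{4^jj!}(-\eps)^j\prod_{i=1}^j\frac1{1+(i-\frac12)\eps}+O(\eps^{n+1}).
\]
Each term is a power series in $-\eps$ with non-negative coefficients. Keeping only $j=n$, we get $(-1)^nc_n\geq I_{2n}/(4^nn!)\geq4^{-n}n!^{2\alpha-1}$.
\end{proof}

\section{Annex}\label{sec:annex}

\subsection{Proof of Lemma~\ref{lem:stat}}

Let $v=Kg+h$. We have to show that $\mu_\eps(Lv)=\eps^{-1}\mu_\eps(g-\pi g)$. In case (B) this is the stationary equation $\mu_\eps(Lv+\eps^{-1}Qv)=0$.

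In case (A), $\cQ_tv-v=-\int_0^t\cQ_r(g-\pi g)\dd r$, and the same identity holds for the gradients in $x$. Let $(X_t,S_t)$ be the process started from $\mu_\eps$. By the Markov property,
\begin{align*}
\mathbb E[v(X_t,S_t)-v(X_0,S_t)]&=\int_0^t\mu_\eps\big(F\cdot\cQ_{(t-r)/\eps}\na v\big)\dd r=t\mu_\eps(Lv)+O(t^2),\\
\mathbb E[v(X_0,S_t)-v(X_0,S_0)]&=-\frac1\eps\int_0^t\mathbb E[(g-\pi g)(X_0,S_r)]\dd r=-\frac t\eps\mu_\eps(g-\pi g)+O(t^2).
\end{align*}
The last equality uses $\dist(X_0,X_r)=O(r)$. By stationarity the two lines add up to $0$. Divide by $t$ and let $t\to0$. \qed

\subsection{Proof of Lemma~\ref{lem:coord}}

Since $\Gamma$ is asymptotically stable and $\cM$ is a compact subset of its basin, $\varphi_t(\cM)$ lies in any given neighbourhood of $\Gamma$ for large $t$. The map $\varphi_t$ is a diffeomorphism near $\cM$ and preserves $\bar F$. It is therefore enough to find the coordinates near $\Gamma$ and compose them with $\varphi_t$.

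If $\Gamma=\{\bar x\}$, take an analytic chart and let $B=D\bar F(\bar x)$. For the scalar product $\int_0^\infty\langle e^{tB}\xi,e^{tB}\xi'\rangle\dd t$, one has $\xi\cdot B\xi\leq-2a|\xi|^2$ for some $a>0$. Both inequalities follow near $\bar x$, with $b=C=0$.

Suppose now that $\Gamma$ is the orbit of $x_0$, with least period $\tau$. We use Floquet coordinates. Let $E$ be the complement of $\R\bar F(x_0)$ in the tangent space that is invariant under $D\varphi_\tau(x_0)$. Let $\iota$ be the involution of $E$ equal to $-1$ on the generalized eigenspaces of the negative multipliers and to $1$ on the others. Taking the principal logarithm, we can write $D\varphi_\tau(x_0)|_E=\iota e^{\tau B}$. Here $B$ is real, commutes with $\iota$, and has eigenvalues with negative real parts. Define a scalar product on $E$ as above, starting from an $\iota$-invariant one. Then $\iota$ is an isometry and $y\cdot By\leq-2a|y|^2$.

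Let $\Pi$ be the nearest-point projection onto $\mathcal X$, which is analytic near $\Gamma$. For $\theta\in\R$ and small $y\in E$, set
\[
\Psi(\theta,y)=\Pi\big(\varphi_\theta(x_0)+D\varphi_\theta(x_0)e^{-\theta B}y\big).
\]
This map is invariant under the isometry $(\theta,y)\mapsto(\theta+\tau,\iota y)$, so it is defined on the flat quotient of $\R\times E$. On the circle $\{y=0\}$ it is injective with invertible differential. Hence it is a diffeomorphism near this circle.

In these coordinates, $\varphi_t(\theta,0)=(\theta+t,0)$ and $D\varphi_t(\theta,0)=\diag(1,e^{tB})$. So on $\Gamma$ we have $\bar F=(1,0)$ and $D\bar F=\diag(0,B)$, and
\[
\xi\cdot D\bar F\xi\leq-2a|\xi|^2+2a(\xi\cdot\bar F)^2\leq0.
\]
As $\bar F$ and $D\bar F$ are Lipschitz, \eqref{eq:contr} with $b=2a$ and \eqref{eq:contr2} hold near $\Gamma$.

Finally, for $\alpha\geq1$ the class $\cG^\alpha$ is stable under composition, under inversion of diffeomorphisms and under passing from a vector field to its flow (see \cite{RS}). So all these maps are $\cG^\alpha$ if the system is. \qed

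\subsection{Proof of Proposition~\ref{prop:poisson}}

\textbf{Step 1.} We prove existence and uniqueness. A solution of $\bar F\cdot\na h=0$ is constant on $\Gamma$ and along orbits, hence constant on $\cM$. This gives uniqueness.

Let $h_0=0$ if $\Gamma$ is a point, and $h_0(\theta,y)=\int_0^\theta(g(r,0)-m(g))\dd r$ otherwise. Then $\tilde g=g-m(g)-\bar F\cdot\na h_0$ vanishes on $\Gamma$. By hyperbolicity, $\dist(\varphi_t(x),\Gamma)$ decays exponentially, uniformly on $\cM$. So does $|\tilde g\circ\varphi_t|_0$.

By \eqref{eq:contr2}, the forward propagators of the equation $\xi'=D\bar F(\varphi_t(x))\xi$ are bounded, uniformly in $x\in\cM$ and in time. The derivative $D^k\varphi_t$ solves this equation with a source that is polynomial in $D\varphi_t,\dots,D^{k-1}\varphi_t$, with bounded coefficients. By induction it grows at most polynomially in $t$. On a Lipschitz domain one has the interpolation inequality $\|u\|_{C^k}\leq C_k|u|_0^{1/2}\|u\|_{C^{2k}}^{1/2}$. It shows that $\tilde g\circ\varphi_t$ decays exponentially in every $C^k$. Thus $h_0-\int_0^\infty\tilde g\circ\varphi_t\,\dd t$ is a smooth solution, and we subtract its mean.

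\textbf{Step 2.} We prove \eqref{eq:poisson}. Let $U=D^kh$. For $I\in\{1,\dots,d\}^{k-1}$, let $U_I=\na\partial_Ih\in\R^d$, and let $U(\bar F)$ be the tensor $(U_I\cdot\bar F)_I$. Summing \eqref{eq:contr} over $I$ gives
\begin{equation}\label{eq:slot}
\sum_IU_I\cdot D\bar F\,U_I\leq-a|U|^2+b|U(\bar F)|^2.
\end{equation}
Differentiate the equation for $h$ a total of $k$ times and take the scalar product with the symmetric tensor $U$. This gives
\[
\tfrac12\bar F\cdot\na|U|^2+k\sum_IU_I\cdot D\bar F\,U_I\geq-|U|\Big(|g|_k+\sum_{j=2}^k\binom kj|\bar F|_j|h|_{k+1-j}\Big).
\]
Differentiating it only $k-1$ times gives
\[
|U(\bar F)|\leq2|g|_{k-1}+\sum_{j=1}^{k-1}\binom{k-1}j|\bar F|_j|h|_{k-j}.
\]
At a point where $|U|$ is maximal on $\cM$, we have $\bar F\cdot\na|U|^2\leq0$, because the flow stays in $\cM$. Combining the three displays at this point with $|U(\bar F)|^2\leq|\bar F|_0|U||U(\bar F)|$ yields \eqref{eq:poisson}. The last assertion follows by induction on $k$, since $m(h)=0$ implies $|h|_0\leq C|h|_1$. \qed

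\subsection{Proof of Proposition~\ref{prop:energy}}

Fix an integer $k>2+d/2$ such that $ka\geq1+\frac12|\dv\bar F|_0$. Let $\nu=\pi$ in case (A), and let $\nu$ be the uniform law on $\cS$ in case (B). Write $\pi_x=\varrho(x,\cdot)\nu$; the density $\varrho$ is smooth and positive. We denote by $\|\cdot\|$ the norm of $L^2(\dd x\otimes\nu)$, and put $\|u\|_{H^l}=\sum_{j\leq l}\|D^ju\|$.

\textbf{Step 1.} We define the form and prove (i) and (ii). Let $\cE_x(v,w)=-\pi_x(w\cdot Q_xv)$, summed over components for tensors, and
\[
(v,w)_*=\sum_{j=0}^k\int_\cM\cE_x(D^jv,D^jw)\,\dd x.
\]
In case (A), $Q$ is the generator in $L^2(\pi)$. Its domain contains $D^jKg=KD^jg$, and $-QKD^jg=D^jg-\pi D^jg$. In both cases the form is symmetric by reversibility, it is non-negative, and (i) holds.

For $v\in\mathcal V$, let $v^\circ=v-\nu v$. We claim that
\begin{equation}\label{eq:poincare}
\|v^\circ\|_{H^k}\leq C\|v\|_*.
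\end{equation}
As $\nu$ commutes with $D$, this follows from the Poincar\'e inequality $\nu(|w-\nu w|^2)\leq C\cE_x(w,w)$ for $w=D^jv(x,\cdot)$. In case (B), that inequality holds uniformly in $x$ by irreducibility and compactness. In case (A), $K$ is symmetric and bounded on $L^\infty(\pi)$, hence bounded on $L^2(\pi)$ by duality and interpolation. It is also non-negative, so $\pi((Kg)^2)\leq\|K\|\,\pi(gKg)=\|K\|\,\cE_x(Kg,Kg)$.

For $\eps\geq0$, the measure $\mu_\eps$ vanishes on $Lh$ when $h$ depends only on $x$, and its marginal on $\cS$ is at most $C\nu$. By the Sobolev embedding for each $s$,
\[
|\mu_\eps(Lv)|=|\mu_\eps(Lv^\circ)|\leq C\int\sup_x|Dv^\circ(x,s)|\,\nu(\dd s)\leq C\|v^\circ\|_{H^k}.
\]
With \eqref{eq:poincare}, this proves (ii).

\textbf{Step 2.} We compute $(\Theta v,v)_*$. Let
\[
h=-H\pi Lv^\circ,\qquad u=v^\circ+h,\qquad c=\mu_0(Lv^\circ).
\]
On functions of $x$ alone, $H\pi L$ is the identity up to an additive constant. Hence $v-H\pi Lv$ differs from $u$ by a constant, and
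\begin{equation}\label{eq:u}
\Theta v=KLu,\qquad\pi Lu=\bar F\cdot\na h+\pi Lv^\circ=c,\qquad-Q\Theta v=Lu-c.
\end{equation}
To differentiate the last identity, set $\widetilde\partial_i=\partial_i+(\partial_iQ)K$, the second term being zero in case (A). Both $K$ and $\partial_iQ$ vanish on functions of $x$ alone, and $KQ=\pi-\mathrm{Id}$. It follows that
\begin{equation}\label{eq:cov}
\widetilde\partial_i(Qw)=Q\,\partial_iw,\qquad\pi\,\widetilde\partial_ig=\partial_i(\pi g),
\end{equation}
where the second identity comes from the first and from $g=\pi g-QKg$. Write $\widetilde D^j$ for the tensor $(\widetilde\partial_{i_1}\cdots\widetilde\partial_{i_j})$. Then $-QD^j\Theta v=\widetilde D^j(Lu-c)$. Since $u-v$ does not depend on $s$,
\begin{equation}\label{eq:Ej}
(\Theta v,v)_*=\sum_{j=0}^kE_j,\qquad E_j=\int_\cM\pi\big(D^ju\cdot\widetilde D^j(Lu-c)\big)\dd x.
\end{equation}

\textbf{Step 3.} We bound the $E_j$ in terms of
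\[
X=\|D^kh\|,\qquad Y=\|v^\circ\|_{H^k}+\|h\|_{H^{k-1}}.
\]
For $j<k$, recalling that $c=\pi Lu$, we have $|E_j|\leq C\|u\|_{H^{k-1}}\|u\|_{H^k}\leq CY(X+Y)$.

For $j=k$, let $U=D^ku$. Since $\widetilde\partial_ic=0$, the Leibniz rule gives
\[
\widetilde D^k(Lu-c)=LU+\mathcal BU+\mathcal R,\qquad\|\mathcal R\|\leq C\|u\|_{H^{k-1}}\leq CY,
\]
where $F^n$ denotes the $n$-th component of $F$ and
\[
(\mathcal BU)_{i_1\dots i_k}=\sum_{l=1}^k\sum_{n=1}^d\Big[(\partial_{i_l}F^n)\,U_{i_1\dots n\dots i_k}+(\partial_{i_l}Q)K\big(F^nU_{i_1\dots n\dots i_k}\big)\Big],
\]
the index $n$ replacing $i_l$. As $F_s$ preserves $\cM$, its outward normal component is non-positive almost everywhere on $\partial\cM$. By the divergence theorem,
\[
\int_\cM\pi(U\cdot LU)\,\dd x\leq-\frac12\int_\cM\nu\big(\dv(\varrho F)|U|^2\big)\dd x.
\]
Thus $E_k\leq\mathfrak q(U)+CY(X+Y)$, where
\[
\mathfrak q(U)=\int_\cM\Big[\pi(U\cdot\mathcal BU)-\tfrac12\nu\big(\dv(\varrho F)|U|^2\big)\Big]\dd x.
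\]
This quadratic form is continuous on $L^2(\dd x\otimes\nu)$ and $U=D^kh+D^kv^\circ$. Hence $\mathfrak q(U)\leq\mathfrak q(D^kh)+CY(X+Y)$.

The tensor $Z=D^kh$ does not depend on $s$, so only the averaged field appears in $\mathfrak q(Z)$. Indeed, $\nu(\dv(\varrho F))=\dv\bar F$, and $\pi\widetilde\partial_iF^n=\partial_i\bar F^n$ by \eqref{eq:cov}. By \eqref{eq:slot} and the choice of $k$,
\[
\mathfrak q(Z)=\int_\cM\Big[k\sum_IZ_I\cdot D\bar F\,Z_I-\tfrac12(\dv\bar F)|Z|^2\Big]\dd x\leq-X^2+kb\|Z(\bar F)\|^2.
\]
Differentiating the middle identity of \eqref{eq:u} $k-1$ times shows that $\|Z(\bar F)\|\leq CY$. Collecting these bounds in \eqref{eq:Ej}, we get
\begin{equation}\label{eq:XY}
(\Theta v,v)_*\leq-X^2+CY(X+Y)\leq-\tfrac12X^2+C'Y^2.
\end{equation}

\textbf{Step 4.} It remains to absorb the lower derivatives of $h$. Since $k-1>1+d/2$, Proposition~\ref{prop:poisson} and the Sobolev embedding give
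\[
\|h\|\leq C\|\pi Lv^\circ\|_{C^1}\leq C\|\pi Lv^\circ\|_{H^{k-1}}\leq C\|v^\circ\|_{H^k}.
\]
For every $\delta>0$, interpolation gives $\|h\|_{H^{k-1}}\leq\delta X+C_\delta\|h\|$. With \eqref{eq:poincare}, this shows that $Y\leq\delta X+C'_\delta\|v\|_*$. Taking $4C'\delta^2\leq1$ in \eqref{eq:XY} proves (iii). \qed

\subsection{Proof of Lemma~\ref{lem:poles}}

We reduce to three states, create a non-real eigenvalue by a change of speed, and then construct polynomial test functions.

\textbf{Step 1.} Let $A\subset\cS$ have three elements. For $u:A\to\CC$, let $\hat u$ be its harmonic extension, so that $\hat u=u$ on $A$ and $Q\hat u=0$ outside $A$. Define a $3\times3$ matrix $W$ by $(Wu)_i=\pi_i\,Q\hat u(i)$. Its off-diagonal entries are non-negative, its rows and columns sum to zero, and $w^\intercal Wu=\pi(\hat w\,Q\hat u)$.

There is a choice of $A$ for which $W$ is not symmetric. To see this, fix $o\in\cS$ and put $p_i=K(\mathbf1_i/\pi_i-\mathbf1_o/\pi_o)$ for $i\neq o$. Together with the constants, these functions span $\R^{\cS}$. Since $Q$ is not self-adjoint, $\pi(p_iQp_j)\neq\pi(p_jQp_i)$ for some $i\neq j$. Both functions are harmonic outside $\{i,j,o\}$, so this set will do. We label it $A=\{1,2,3\}$.

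\textbf{Step 2.} Because its rows and columns sum to zero, $W$ has the form
\[
W=\begin{pmatrix}-t_2-t_3&t_3+\beta&t_2-\beta\\t_3-\beta&-t_1-t_3&t_1+\beta\\t_2+\beta&t_1-\beta&-t_1-t_2\end{pmatrix},\qquad t_i\geq|\beta|>0.
\]
Let $\Sigma=t_1t_2+t_2t_3+t_3t_1$. Each principal $2\times2$ minor of $W$ equals $\Sigma+\beta^2$. The rate matrix $G=\diag(t_1,t_2,t_3)W$ therefore has characteristic polynomial $z(z^2+2\Sigma z+\Sigma^2+\Sigma\beta^2)$. Its eigenvalues are $0$, $q_0$ and $\bar q_0$, with
\[
q_0=-\Sigma+i\beta\sqrt\Sigma.
\]
Its invariant law $\tilde\pi$ is proportional to $(1/t_i)$. Let $\eta(i)=1/(t_i\pi_i)$ on $A$ and $\eta=0$ elsewhere, so that $Q\hat u=\eta\,Gu$. Let $\chi$ be the indicator of the state $1$.

Fix $q\in\{q_0,\bar q_0\}$, and let $G'$ be the submatrix of $G$ indexed by $\{2,3\}$. Its eigenvalues are real, as its off-diagonal entries are non-negative. They are non-zero, as its determinant is positive. Hence $\det(\theta-G'/q)\neq0$ for all $\theta\in[0,1]$. On the other hand,
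\[
\det(\theta-G/q)=\theta(\theta-1)(\theta-\bar q/q),\qquad\bar q/q\notin[0,1].
\]
By Cramer's rule, $R(\theta)=(\theta-G/q)^{-1}$ satisfies, for some $C\geq1$ and all $\theta\in(0,1)$,
\begin{equation}\label{eq:R}
\|R(\theta)\|\leq\frac C{\theta(1-\theta)},\qquad|R(\theta)_{11}|\geq\frac1{C\theta(1-\theta)}.
\end{equation}
Since $q$ is not an eigenvalue of $G'$, we can also choose $w$ with $Gw=qw$ and $w(1)=1$.

\textbf{Step 3.} Fix $n\geq1$. We look for $u=\sum_{k=0}^nu_kz^k$, with $u_k\in\CC^A$, and for a constant $\gamma_n$ such that
\begin{equation}\label{eq:poly}
(\chi-z)\partial_zu+\frac nqGu=\gamma_n.
\end{equation}
The coefficients of $z^n,\dots,z$ on the left vanish if we take $u_n=w$ and
\[
u_k=\frac{k+1}n\,u_{k+1}(1)\,R(k/n)\chi,\qquad1\leq k<n.
\]
For the constant term, let $\gamma_n=\tilde\pi_1u_1(1)$, and let $u_0$ be the solution of $\frac nqGu_0=\gamma_n-u_1(1)\chi$ with $\tilde\pi u_0=0$. It exists because the right side has zero mean under $\tilde\pi$. For $1\leq l\leq n$,
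\[
\prod_{k=l}^{n-1}\frac{(k+1)/n}{\frac kn(1-\frac kn)}=\frac nl\,\frac{n^{n-l}}{(n-l)!}\in[1,ne^n].
\]
By \eqref{eq:R}, there is thus $C_1$, depending only on $Q$, such that $|u_k|\leq C_1^n$ for all $k$ and $|\gamma_n|\geq C_1^{-n}$.

Extend $u$ harmonically in $s$. Since $F_s=0$ for $s\notin A$, \eqref{eq:poly} gives
\[
(L+\lambda Q)\hat u=\kappa\gamma_n\eta+(\lambda-n\kappa/q)\,Q\hat u.
\]
The left side has zero mean under $\mu$, and $\mu(\eta)=\pi(\eta)>0$. Also $\lambda\neq n\kappa/q$, because $\re(\lambda q)<0<\re(n\kappa)$. The function $g_{q,n}=-Q\hat u/(\gamma_n\pi(\eta))$ therefore has the required mean. It does not depend on $\kappa$ or $\lambda$, and the bounds above give $|g_{q,n}|\leq C_*^n(1+|z|)^n$. \qed

\end{document}
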